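\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\usepackage{times}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\ACA}{\mathbf{ACA_0}}
\newcommand{\ACAp}{\mathbf{ACA_0^+}}
\newcommand{\PCA}{\mathbf{\Pi^1_1\text{-}CA_0}}
\newcommand{\STI}{\mathbf{\Sigma^1_1\text{-}TI_0}}
\newcommand{\Ult}{\mathbf{Ult}}
\newcommand{\Idem}{\mathbf{Idem}}
\newcommand{\Ram}{\mathbf{Ram}}
\newcommand{\Inv}{\mathbf{Inv}}
\newcommand{\Bohr}{\mathbf{Bohr}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{R}/\mathbb{Z}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\Q}{\mathfrak{Q}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\val}[1]{[\![#1]\!]}

\title{Idempotent Ultrafilters: A Separation in Second Order Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

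\begin{document}
\maketitle

\begin{abstract}
Both nonprincipal and idempotent ultrafilters can be eliminated from proofs in weak systems of second order arithmetic. We show that they behave very differently once a query to the ultrafilter may be put for ``almost all'' values of a parameter, in an arbitrary translation invariant sense. With a nonprincipal ultrafilter, even a Ramsey one, the resulting theory is conservative over $\ACA$. With an idempotent ultrafilter, its second order consequences are exactly those of $\PCA$.
\end{abstract}

\section{Introduction}
Many arguments in Ramsey theory call for an idempotent ultrafilter, and such ultrafilters seem harder to come by than arbitrary nonprincipal ones: Ellis's construction applies Zorn's Lemma to closed semigroups whose points are already ultrafilters (see \cite{hindman98}). Whether the difference is real has been asked in set theory without choice \cite{dinasso18,fernandez24}, and it can also be asked in proof theory.

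The proof theoretic results so far have suggested that the difference is small. Blass, Hirst, and Simpson \cite{blass87} proved Hindman's Theorem, and its iterated form, in $\ACAp$. Building on work of Hirst \cite{hirst04}, Towsner \cite{towsner11} carried out the ultrafilter proof in $\STI$, and proposed that other proofs could be treated in the same way, by answering their queries to the idempotent one at a time. Conservation theorems have borne this out. A nonprincipal ultrafilter can be added conservatively to $\ACA$ \cite{enayat06,kreuzer12,towsner14}, and an idempotent ultrafilter to $\ACAp$ \cite{kreuzer15,montalban18}. Kreuzer \cite{kreuzer15m} has a similar theorem for a measure defined on all sets of reals. In these settings the two kinds of ultrafilter differ by no more than the gap between $\ACA$ and $\ACAp$.

Here we give a setting in which they differ by much more. Consider queries $A(\theta)\in\U$ in which the set $A(\theta)$ depends continuously on a parameter $\theta\in\Z^\N$, and suppose that we may also ask whether the answer is positive for almost all $\theta$. We assume only that ``almost all'' refers to some translation invariant filter. For a nonprincipal ultrafilter this costs nothing beyond $\ACA$. For an idempotent ultrafilter it costs exactly $\PCA$, whichever idempotent and whichever filter are chosen. In particular, $\STI$ no longer suffices to eliminate the ultrafilter. Nor does any true $\Pi^1_2$ strengthening of Hindman's Theorem, since true $\Pi^1_2$ statements hold in all $\beta$-models and $\PCA$ does not. For minimal idempotents we obtain the same lower bound from Banach's invariant measure on the circle.

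The strength comes from the interaction of two principles which are separately weak, a phenomenon Normann and Sanders \cite{normann22} have found elsewhere in higher order arithmetic. Our results do not determine the strength of Hindman's Theorem itself; see \cite{liu26} for recent work on that question. We use \cite{simpson09} as our reference for reverse mathematics.

\section{General Definitions}
We add two predicates on sets, $\U$ and $\Q$, to the language of second order arithmetic. The comprehension schemes of $\ACA$ and $\PCA$ are taken in the original language; the only comprehension involving the new predicates is that listed below. Our treatment of $\U$ follows \cite{towsner14,montalban18}.

\begin{definition}
\begin{itemize}
\item $\Ult$ states that $\U$ is a nonprincipal ultrafilter and that for every sequence of sets $\langle X_i\rangle$, the set $\{i\mid X_i\in\U\}$ exists.
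\item $\Ram$ is $\Ult$ together with the statement that every $2$-coloring of pairs has a homogeneous set in $\U$.
\item $\Idem$ is $\Ult$ together with the statement that $X\in\U$ iff $\{n\mid X-n\in\U\}\in\U$, where $X-n:=\{m\mid m+n\in X\}$.
\end{itemize}
\end{definition}

\begin{definition}
A \emph{family} $A$ consists of a function $\ell:\N\to\N$ and a set $R\subseteq\N\times\Z^{<\N}$. For $\theta\in\Z^\N$ we write
\[A(\theta):=\{n\mid (n,\theta\upharpoonright\ell(n))\in R\},\qquad \val{A}:=\{\theta\mid A(\theta)\in\U\}.\]
For $t\in\Z^\N$, $A^t$ is the family with $A^t(\theta)=A(\theta+t)$.
\end{definition}
A family is coded by a single set, while $\val{A}$ is only an abbreviation for a formula. The classes $\val{A}$ form a Boolean algebra which is closed under translation. We read $A\in\Q$ as ``$A(\theta)\in\U$ for almost all $\theta$''.

\begin{definition}
$\Inv$ consists of the following statements about families.
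\begin{enumerate}
\item[(Q1)] The family with constant value $\N$ is in $\Q$, and if $A\in\Q$ then $\val{A}$ is non-empty.
\item[(Q2)] If $A,B\in\Q$ and $\val{A}\cap\val{B}\subseteq\val{C}$ then $C\in\Q$.
\item[(Q3)] If $A\in\Q$ and $t\in\Z^\N$ then $A^t\in\Q$.
\item[(Q4)] For every sequence of families $\langle A_i\rangle$, the set $\{i\mid A_i\in\Q\}$ exists.
\end{enumerate}
\end{definition}
So $\Q$ is a proper, translation invariant filter on this algebra, which may be consulted in the same way as $\U$. In ordinary mathematics one could take the sets of measure one for an invariant mean on the amenable group $\Z^\N$, or the comeager sets, or the sets with dense interior.

Our main result is:
\begin{theorem}\label{main}
For sentences of second order arithmetic:
\begin{enumerate}
\item $\ACA+\Ult+\Inv$, and even $\ACA+\Ram+\Inv$, has the same consequences as $\ACA$.
\item $\ACA+\Idem+\Inv$ has the same consequences as $\PCA$.
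\end{enumerate}
\end{theorem}
Note that a badly chosen filter is strong for a trivial reason. If $T\subseteq\Z^{<\N}$ is a tree and $A(\theta)=\{n\mid\theta\upharpoonright n\notin T\}$, then $\val{A}=\Z^\N$ iff $T$ is well-founded. The first part of the theorem says that for a suitable nonprincipal ultrafilter, a better filter avoids such examples. The second says that for an idempotent, no filter does.

We write $\supp(n)$ for the set of positions of the $1$'s in the binary expansion of $n$, and $\hat s:=\sum_{i\in s}2^i$ for the code of a finite set $s$. We write $r<s$ if every element of $r$ is less than every element of $s$, and $X\subseteq^*Y$ if $X\setminus Y$ is finite. The distance from $a\in\T$ to $0$ is $\|a\|$.

\section{Nonprincipal Ultrafilters}
The usual way to add an ultrafilter to a countable model is to force with infinite sets \cite{enayat06,towsner14}. For the resulting ultrafilter, we take $\Q$ to consist of those $A$ for which $\val{A}$ has dense interior. This appears to require a quantifier over $\theta$, but genericity will let us remove it.

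For a family $A$ and $\tau\in\Z^{<\N}$, let
\[A[\tau]:=\{n\mid n\in A(\theta)\text{ for every }\theta\text{ extending }\tau\}.\]
This set is arithmetic in $A$, uniformly in $\tau$: $n\in A[\tau]$ iff $(n,\rho)\in R$ for every $\rho$ of length $\ell(n)$ which is compatible with $\tau$. If $\tau\subseteq\tau'$ then $A[\tau]\subseteq A[\tau']$.

\begin{lemma}[$\ACA$]\label{dichotomy}
Let $A$ be a family, $\sigma\in\Z^{<\N}$, and $X$ an infinite set. Either $X\subseteq^*A[\tau]$ for some $\tau\supseteq\sigma$, or there are an infinite $Y\subseteq X$ and a $\theta$ extending $\sigma$ such that $Y\cap A(\theta)=\emptyset$.
\end{lemma}
\begin{proof}
Suppose $X\setminus A[\tau]$ is infinite for every $\tau\supseteq\sigma$. Let $\tau_0:=\sigma$. Given $\tau_j$, take the least $n_j\in X\setminus A[\tau_j]$ above all earlier choices, and the least $\rho$ of length $\ell(n_j)$, compatible with $\tau_j$, such that $(n_j,\rho)\notin R$. Let $\tau_{j+1}:=(\tau_j\cup\rho)^\frown\langle0\rangle$. Then $\theta:=\bigcup_j\tau_j$ and $Y:=\{n_j\mid j\in\N\}$ are as required.
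\end{proof}

\begin{theorem}\label{weak}
Every countable model of $\ACA$ can be expanded to a model of $\Ram+\Inv$.
\end{theorem}
\begin{proof}
Let $M$ be such a model; all sets, sequences, and notions of finiteness below are those of $M$. Order the infinite sets by $\subseteq^*$, let $G$ be a filter meeting every dense class definable over $M$, and let $\U$ consist of the sets which almost contain a member of $G$.

In $\ACA$, given a sequence $\langle X_i\rangle$, every infinite set has an infinite subset $Y$ such that for each $i$, either $Y\subseteq^*X_i$ or $Y\subseteq^*X_i^c$. So $G$ contains such a $Y$. It follows that $\U$ is a nonprincipal ultrafilter, and that $\{i\mid X_i\in\U\}=\{i\mid Y\subseteq^*X_i\}$ belongs to $M$. Since $\ACA$ proves Ramsey's Theorem for pairs, the homogeneous sets for any coloring are dense, so $\Ram$ holds.

By Lemma \ref{dichotomy} and genericity, we have for every $A$ and $\sigma$:
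\begin{equation}\label{interior}
\text{if every $\theta$ extending $\sigma$ is in $\val{A}$, then $A[\tau]\in\U$ for some $\tau\supseteq\sigma$.}
\end{equation}
Put $A\in\Q$ iff for every $\sigma$ there is a $\tau\supseteq\sigma$ with $A[\tau]\in\U$.

If $A[\tau]\in\U$ then every $\theta$ extending $\tau$ is in $\val{A}$, which gives (Q1). For (Q2), suppose $A,B\in\Q$ and $\val{A}\cap\val{B}\subseteq\val{C}$. Given $\sigma$, we may extend it twice to find $\tau$ with both $A[\tau]\in\U$ and $B[\tau]\in\U$. Every $\theta$ extending $\tau$ is then in $\val{C}$, so by (\ref{interior}), $C[\tau']\in\U$ for some $\tau'\supseteq\tau$. The identity $A^t[\tau]=A[\tau+(t\upharpoonright lh(\tau))]$ gives (Q3). Finally, the set $\{(i,\tau)\mid A_i[\tau]\in\U\}$ exists by $\Ult$, and $\{i\mid A_i\in\Q\}$ is arithmetic in it, which gives (Q4).
\end{proof}

The first part of Theorem \ref{main} follows by the completeness theorem.

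\section{Idempotent Ultrafilters}
A polynomial with no constant term tends to $0$ modulo $1$ along any idempotent ultrafilter. The familiar proof (see \cite{bergelson96}) is by induction on the degree, using the fact that $f(x+y)-f(x)-f(y)$ has lower degree in $y$. Our first step is to observe that the degree may be replaced by a well-founded tree. This is in the spirit of Beleznay and Foreman's coding of well-foundedness by distal flows \cite{beleznay95}, and trees have also been used to show that the non-IP sets form a $\Pi^1_1$-complete class \cite{mazurkiewicz23}.

This step alone proves nothing strong, since the ultrafilter is free to give the limit $0$ when the tree is ill-founded as well. The second step removes that freedom by letting the coefficients of the polynomial be the parameter. Given a path, we translate the coefficients along the path so as to add a constant to the polynomial. The ultrafilter must then give a non-zero limit either before or after the translation. As in the Steinhaus argument that a large subgroup is the whole group, an invariant filter cannot overlook this.

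First we need some routine facts. For $f:\N\to\T$, we write $\lim_n f(n)=L$ if $\{n\mid\|f(n)-L\|<\epsilon\}\in\U$ for every $\epsilon>0$. All limits below are of this kind.

\begin{lemma}[$\ACA+\Ult$]\label{limits}
For any sequence of functions $f_i:\N\to\T$, the sequence of limits $\lim_nf_i(n)$ exists, and limits commute with finite sums. If $\Idem$ holds then $2^k\N\in\U$ for every $k$, and
\[\lim_nf(n)=\lim_x\lim_yf(x+y).\]
\end{lemma}
\begin{proof}
By $\Ult$ and induction, $\U$ contains a member of every finite cover of $\N$. So for each $i$ and $k$ there is a multiple $q$ of $2^{-k}$ with $\{n\mid\|f_i(n)-q\|<2^{-k}\}\in\U$. The set of such triples $(i,k,q)$ exists by $\Ult$, and the sequence of limits is arithmetic in it. Additivity follows from closure under intersections.

Assume $\Idem$. The set of $k$ with $2^k\N\in\U$ exists, so we may use induction. If $2^k\N\in\U$ but $2^{k+1}\N\notin\U$ then $X:=2^k+2^{k+1}\N$ is in $\U$. So $X-n\in\U$ for some $n\in X$, which is impossible because $X\cap(X-n)=\emptyset$.

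Finally, let $L:=\lim_nf(n)$ and $X:=\{n\mid\|f(n)-L\|<\epsilon\}$. Whenever $X-x\in\U$ we have $\|\lim_yf(x+y)-L\|\leq\epsilon$, and the set of such $x$ is in $\U$.
\end{proof}

\begin{definition}
\begin{itemize}
\item A \emph{set tree} is a collection $S$ of finite subsets of $\N$ closed under initial segments. It is \emph{well-founded} if no infinite set has all its finite initial segments in $S$.
\item A function $h$ from $\N$ to the finite subsets of $\N$ is \emph{additive} if for every $x$ there is a $k$ such that whenever $y\in2^k\N$,
\[h(x)<h(y)\quad\text{and}\quad h(x+y)=h(x)\cup h(y).\]
\end{itemize}
\end{definition}
For instance, $\supp$ is additive.

\begin{lemma}[$\ACA+\Idem$]\label{vanish}
Let $S$ be a well-founded set tree, let $h$ be additive, and let $w$ be a function from finite sets to $\T$ which is $0$ outside $S$. Then
\[\lim_n\sum_{\emptyset\neq s\subseteq h(n)}w(s)=0.\]
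\end{lemma}
\begin{proof}
For each finite set $r$, define
\[f_r(n):=\sum_{\substack{\emptyset\neq s\subseteq h(n)\\ r<s}}w(r\cup s),\qquad L(r):=\lim_nf_r(n).\]
We must show that $L(\emptyset)=0$. By Lemma \ref{limits}, the set $D:=\{r\mid L(r)\neq0\}$ exists. If $r\notin S$ then no end extension of $r$ is in $S$, so $f_r=0$. Hence $D\subseteq S$.

We claim that every $r\in D$ has a proper end extension in $D$. Fix $x$, and let $k$ be as in the definition of additivity. For $y\in2^k\N$, splitting each $s\subseteq h(x+y)$ into its parts in $h(x)$ and $h(y)$ gives
\[f_r(x+y)=f_r(x)+f_r(y)+\sum_{\substack{\emptyset\neq s\subseteq h(x)\\ r<s}}f_{r\cup s}(y).\]
Suppose no proper end extension of $r$ is in $D$. Since $2^k\N\in\U$, we get $\lim_yf_r(x+y)=f_r(x)+L(r)$. This holds for every $x$, so by Lemma \ref{limits}, $L(r)=L(r)+L(r)$. Therefore $r\notin D$, proving the claim.

If $\emptyset\in D$, then by repeatedly taking the proper end extension in $D$ with least code we obtain an infinite set whose finite initial segments all lie in $S$. This contradicts the well-foundedness of $S$.
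\end{proof}

Next we replace an arbitrary tree by one for which a path yields a set all of whose finite subsets are in the tree. If $T\subseteq\N^{<\N}$ is a tree, let $T^*$ consist of the sets $\{m_0<\cdots<m_{k-1}\}$ such that some $\tau\in T$ of length $k$ has $\tau(i)\leq m_i$ for all $i<k$. Clearly $T^*$ is a set tree.

\begin{lemma}[$\ACA$]\label{spread}
If $T$ is well-founded then so is $T^*$. Otherwise there is an infinite set $E$ all of whose finite subsets belong to $T^*$.
\end{lemma}
\begin{proof}
If every finite initial segment of $\{m_0<m_1<\cdots\}$ is in $T^*$, then the $\tau\in T$ with $\tau(i)\leq m_i$ for all $i<lh(\tau)$ form an infinite, finitely branching tree. By K\"onig's Lemma, $T$ has a path.

If $g$ is a path through $T$, let $E:=\{i+\max_{j\leq i}g(j)\mid i\in\N\}$. Any $\{m_0<\cdots<m_{k-1}\}\subseteq E$ has $m_i\geq g(i)$ for each $i<k$, so $g\upharpoonright k$ witnesses that it is in $T^*$.
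\end{proof}

One difficulty remains: the ultrafilter might concentrate on numbers whose binary digits avoid $E$ altogether. We therefore use half of the parameter to widen each position into an interval. Two translates then suffice for the intervals starting in $E$ to cover all large positions.

\begin{theorem}[$\ACA+\Idem$]\label{test}
To each tree $T$ we may uniformly assign a family $A_T$ such that:
\begin{enumerate}
\item If $T$ is well-founded then $A_T(\theta)\in\U$ for every $\theta$.
\item If $T$ is not well-founded then there are $t,u\in\Z^\N$ such that for every $\theta$,
\[A_T(\theta)\cap A_T(\theta+u)\cap A_T(\theta+t)\cap A_T(\theta+t+u)\]
is finite.
\end{enumerate}
\end{theorem}
\begin{proof}
For $\theta\in\Z^\N$, define
\begin{align*}
h_\theta(n)&:=\{i\mid\supp(n)\cap[i,i+|\theta(2i)|]\neq\emptyset\},\\
p_\theta(n)&:=\sum_{\substack{\emptyset\neq s\subseteq h_\theta(n)\\ s\in T^*}}\theta(2\hat s+1),\\
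A_T(\theta)&:=\{n\mid p_\theta(n)\text{ is even}\}.
\end{align*}
We have $h_\theta(0)=\emptyset$. If $n>0$, every $i\in h_\theta(n)$ is at most $\max\supp(n)$, so every $s\subseteq h_\theta(n)$ has $\hat s<2n$. Thus $p_\theta(n)$ depends only on $\theta\upharpoonright(4n+1)$, and $A_T$ is a family, computable from $T$.

We check that $h_\theta$ is additive. The case $x=0$ is trivial. Given $x>0$, let $m:=\max\supp(x)$ and choose $k$ larger than $i+|\theta(2i)|$ for all $i\leq m$. In particular $k>m$. If $y\in2^k\N$ then $\supp(x+y)=\supp(x)\cup\supp(y)$, so $h_\theta(x+y)=h_\theta(x)\cup h_\theta(y)$. All elements of $h_\theta(x)$ are at most $m$, while by the choice of $k$, all elements of $h_\theta(y)$ are greater than $m$.

Suppose $T$ is well-founded. By Lemma \ref{spread}, Lemma \ref{vanish} applies to $T^*$, $h_\theta$, and the function with $w(s):=\theta(2\hat s+1)/2$ for $s\in T^*$ and $w(s):=0$ otherwise. It gives $\lim_np_\theta(n)/2=0$ in $\T$, which says that $A_T(\theta)\in\U$.

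Suppose instead that $T$ has a path, and let $E=\{z_0<z_1<\cdots\}$ be given by Lemma \ref{spread}. Set $t(2z_i):=2z_{i+1}$ for each $i$, set $u(2\hat s+1):=1$ for each non-empty finite $s\subseteq E$, and let all other values of $t$ and $u$ be $0$.

Fix $\theta$ and $n\geq2^{z_0}$. There is an $i$ with $z_i\leq\max\supp(n)<z_{i+1}$. The numbers $\theta(2z_i)$ and $(\theta+t)(2z_i)$ differ by $2z_{i+1}$, so there is an $\eta\in\{\theta,\theta+t\}$ with $|\eta(2z_i)|\geq z_{i+1}$. Then $z_i\in h_\eta(n)$, so $h_\eta(n)\cap E$ is non-empty. Since $u$ vanishes on even coordinates, $h_{\eta+u}=h_\eta$. Since every finite subset of $E$ is in $T^*$,
\[p_{\eta+u}(n)-p_\eta(n)=2^{|h_\eta(n)\cap E|}-1,\]
which is odd. So $n\notin A_T(\eta)\cap A_T(\eta+u)$. Hence the intersection in the statement contains no $n\geq2^{z_0}$.
\end{proof}

\begin{theorem}\label{lower}
$\ACA+\Idem+\Inv$ proves $\PCA$.
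\end{theorem}
\begin{proof}
If $T$ is well-founded then $\val{A_T}=\Z^\N$, so $A_T\in\Q$ by (Q1) and (Q2). If $T$ is not well-founded then, since $\U$ is nonprincipal, four translates of $\val{A_T}$ have empty intersection. Were $A_T$ in $\Q$, (Q3) and (Q2) would put the family with constant value $\emptyset$ in $\Q$, contrary to (Q1). So $A_T\in\Q$ iff $T$ is well-founded.

By (Q4), for every sequence of trees $\langle T_i\rangle$ the set of $i$ such that $T_i$ is well-founded exists. This is equivalent to $\Pi^1_1$ comprehension \cite[Lemma VI.1.1]{simpson09}.
\end{proof}

Theorem \ref{test} can also be read as a statement of ordinary mathematics. For any nonprincipal idempotent ultrafilter and any invariant mean on $\Z^\N$, the set $\val{A_T}$ has measure $1$ when $T$ is well-founded, and measure at most $3/4$ when it is not.

For the converse we force with sets of finite sums, as in \cite{montalban18}. If $X=\langle x_j\rangle$ is a sequence, $NS(X)$ is the set of non-empty finite sums of its terms, and $X_{\geq k}:=\langle x_j\rangle_{j\geq k}$. We use two known results.
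\begin{itemize}
\item The Iterated Hindman's Theorem, provable in $\ACAp$ \cite{blass87}: for every sequence of sets $\langle C_i\rangle$ there is an infinite increasing sequence $X$ such that for each $i$, $NS(X_{\geq i})$ is contained in either $C_i$ or $C_i^c$.
\item Strong $\Sigma^1_1$ dependent choice, provable in $\PCA$ \cite[Theorem VII.6.9]{simpson09}: for every $\Sigma^1_1$ formula $\phi$ there is a sequence of sets $\langle Z_i\rangle$ such that for each $i$, if $\exists W\,\phi(i,\langle Z_j\rangle_{j<i},W)$ then $\phi(i,\langle Z_j\rangle_{j<i},Z_i)$.
\end{itemize}

A \emph{block sequence} is an infinite sequence of positive integers with $\supp(x_j)<\supp(x_{j+1})$ for all $j$. For block sequences, write $Y\leq X$ if all but finitely many terms of $Y$ belong to $NS(X)$. In that case, for every $k$ there is an $l$ with $NS(Y_{\geq l})\subseteq NS(X_{\geq k})$. In particular, $\leq$ is transitive.

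\begin{lemma}[$\ACAp$]\label{decide}
For every block sequence $X$ and sequence of sets $\langle C_i\rangle$, there is a block sequence $Y\leq X$ such that for each $i$, $NS(Y_{\geq i})$ is contained in either $C_i$ or $C_i^c$.
\end{lemma}
\begin{proof}
Let $\pi(n):=\sum_{j\in\supp(n)}x_j$, and apply the Iterated Hindman's Theorem to the sets $\pi^{-1}(C_i)$, obtaining $\langle a_j\rangle$. Among any $2^k$ consecutive terms of this sequence there is a non-empty run whose sum is divisible by $2^k$. We may therefore choose non-empty finite sets $\{0\}<F_0<F_1<\cdots$ so that the sums $b_i:=\sum_{j\in F_i}a_j$ form a block sequence. Since $\min F_i\geq i$ and $\pi$ preserves sums of numbers with disjoint supports, $Y:=\langle\pi(b_i)\rangle$ is as required.
\end{proof}

\begin{theorem}\label{upper}
Every countable model of $\PCA$ can be expanded to a model of $\Idem+\Inv$.
\end{theorem}
\begin{proof}
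Let $M$ be such a model, and let $G$ be a filter on the block sequences of $M$ meeting every dense class definable over $M$. Put $C\in\U$ iff $NS(X_{\geq k})\subseteq C$ for some $X\in G$ and some $k$.

Given $\langle C_i\rangle$, some $Y$ as in Lemma \ref{decide} belongs to $G$. So $\U$ is a nonprincipal ultrafilter and $\{i\mid C_i\in\U\}=\{i\mid NS(Y_{\geq i})\subseteq C_i\}$ is in $M$. If $X\in G$ and $NS(X_{\geq k})\subseteq C$, then for each $n\in NS(X_{\geq k})$ the set $C-n$ contains some $NS(X_{\geq l})$. Thus $C\in\U$ implies $\{n\mid C-n\in\U\}\in\U$, and the converse follows by taking complements. So $\Idem$ holds.

Put $A\in\Q$ iff $A(\theta)\in\U$ for every $\theta$ in $M$. Then (Q1)--(Q3) are immediate, and it remains to check (Q4).

Fix a sequence of families $\langle A_i\rangle$ and a block sequence $X$, and work in $M$. Given a sequence of pairs $(\theta_i,Y_i)$, define by recursion that stage $i$ \emph{succeeds} if:
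\begin{itemize}
\item $\theta_i\in\Z^\N$ and $Y_i$ is a block sequence,
\item $Y_i\leq X$, and $Y_i\leq Y_j$ for every successful $j<i$, and
\item $NS(Y_i)\cap A_i(\theta_i)=\emptyset$.
\end{itemize}
This is an arithmetic property of the first $i+1$ pairs. By strong $\Sigma^1_1$ dependent choice, we may choose the pairs so that each stage succeeds whenever some choice at that stage would succeed, given the earlier pairs.

The successful $Y_j$ form a decreasing sequence below $X$. So for each $k$, all but finitely many terms of the last successful $Y_j$ with $j\leq k$ (or of $X$, if there is none) lie in $NS(X)$ and in $NS(Y_{j'})$ for every successful $j'\leq k$. Taking such a term as the $k$-th term, with support beyond that of the previous one, we obtain a block sequence $Y^*$ with $Y^*\leq X$ and $Y^*\leq Y_j$ for all successful $j$.

Since $X$ was arbitrary, the sequences $Y^*$ arising in this way are dense, so we may assume $Y^*\in G$. If stage $i$ succeeds then $A_i(\theta_i)\notin\U$, so $A_i\notin\Q$. Conversely, suppose $A_i(\theta)\notin\U$ for some $\theta$. Then there are $Y\leq Y^*$ in $G$ and $l$ such that $NS(Y_{\geq l})\cap A_i(\theta)=\emptyset$. The pair $(\theta,Y_{\geq l})$ would have made stage $i$ succeed, so stage $i$ does succeed. Hence $\{i\mid A_i\in\Q\}$ is the set of unsuccessful stages, which belongs to $M$.
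\end{proof}

Theorems \ref{lower} and \ref{upper} together give the second part of Theorem \ref{main}.

\section{Minimal Idempotents and Bohr Limits}
For minimal idempotents, a variant of the argument needs only a single real parameter. The question put to the ultrafilter is then a familiar one: whether a sequence of integers tends to $0$ in the Bohr compactification.

\begin{definition}
A function $P:\N\to\N$ is \emph{Bohr null} if $\lim_n\alpha P(n)=0$ for every $\alpha\in\T$. $\Bohr$ states that for every sequence $\langle P_i\rangle$, the set of $i$ such that $P_i$ is Bohr null exists.
\end{definition}
The set of $\alpha$ with $\lim_n\alpha P(n)=0$ is a subgroup of the circle. Under a finitely additive, rotation invariant probability measure on all subsets of the circle, such as Banach's \cite{banach23}, it has measure $1$ if $P$ is Bohr null and measure at most $1/2$ otherwise. So $\Bohr$ holds as soon as such a measure can be evaluated on sequences of these subgroups.

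\begin{theorem}
$\ACA+\Ram$ proves $\Bohr$.
\end{theorem}
\begin{proof}
By $\Ult$, it suffices to show that $P$ is Bohr null iff $\{n\mid P(n)=0\}\in\U$. One direction is clear, so suppose $\{n\mid P(n)>0\}\in\U$. Take a subset $X$ of this set, with $X\in\U$, which is homogeneous for the coloring of pairs $n<n'$ by whether $P(n')>4P(n)$.

If the inequality always fails on $X$, then $P$ is bounded on $X$, and so takes a constant value $c>0$ on a member of $\U$. In this case $\alpha:=1/(2c)$ gives the limit $1/2$.

Suppose it always holds. The set $\{\alpha\mid\|\alpha P(n)\|\geq1/4\}$ is a union of closed intervals of length $1/(2P(n))$, repeating with period $1/P(n)$. If $n<n'$ are in $X$, each interval for $n$ contains an interval for $n'$. The point in a nested sequence of these intervals satisfies $\|\alpha P(n)\|\geq1/4$ for all $n\in X$, so again $P$ is not Bohr null.
\end{proof}

The members of a minimal idempotent are piecewise syndetic \cite{hindman98}, and so have positive upper Banach density. This is the only consequence of minimality we need.

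\begin{theorem}
$\ACA+\Idem+\Bohr$, together with the statement that every member of $\U$ has positive upper Banach density, proves $\PCA$.
\end{theorem}
\begin{proof}
For a finite set $s$, let $N_s:=2^{(\hat s+1)^2}$, and for a tree $T$, let
\[P_T(n):=\sum_{\substack{\emptyset\neq s\subseteq\supp(n)\\ s\in T^*}}N_s.\]
As in Theorem \ref{lower}, it suffices to show that $P_T$ is Bohr null iff $T$ is well-founded. If $T$ is well-founded, this follows from Lemmata \ref{spread} and \ref{vanish}, taking $h:=\supp$ and $w(s):=\alpha N_s$ for $s\in T^*$.

Otherwise, let $E$ be given by Lemma \ref{spread}, and let $\alpha$ be the sum of $1/(2N_r)$ over all non-empty finite $r\subseteq E$. Consider $\alpha N_s$ for a non-empty finite $s$. The terms with $\hat r<\hat s$ contribute integers. The term $r=s$ is present exactly when $s\subseteq E$, and contributes $1/2$. The terms with $\hat r>\hat s$ contribute at most $2^{-2\hat s-3}$ in total. These last errors, summed over all non-empty $s$, come to at most $1/24$.

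If $\supp(n)\cap E$ is non-empty then it has an odd number of non-empty subsets, all of which are in $T^*$. For such $n$ we therefore have
\[\|\alpha P_T(n)-1/2\|\leq1/24.\]
For each $k$, the numbers whose support avoids the first $k$ elements of $E$ form a periodic set of density $2^{-k}$. So $\{n\mid\supp(n)\cap E=\emptyset\}$ has upper Banach density $0$ and is not in $\U$. Hence $\lim_n\alpha P_T(n)\neq0$, and $P_T$ is not Bohr null.
\end{proof}

\end{document}
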